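\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The asymptotic rate of the lower tail]{Moderate Deviations of Triangle Counts in $G(n,m)$:\\ The Asymptotic Rate of the Lower Tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_{(m)}\sim G(n,m)$ have density $p$ bounded away from $0$ and $1$. We determine
\[
-\log\PP\big(N_\triangle(G_{(m)})<(1-\delta)\EE[N_\triangle(G_{(m)})]\big)
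\]
up to a factor $1+o(1)$ for all $n^{-3/2}\ll\delta\ll1$. For $n^{-1}\ll\delta\ll n^{-3/4}$, where Alvarado, Dias do Couto and Griffiths found the order of magnitude and asked for the constant, the answer is $p^3\delta^2n^3/(12(1-p)^3)$. We also resolve the windows $\delta=\Theta(n^{-1})$ and $\delta=\Theta(n^{-3/4})$. The second contains a first order transition.

From this window onwards the rate involves a variational constant $\kappa_p$, which is explicit for $p\ge1/2$. For $p<1/2$ we show that it lies strictly between the bounds of Neeman, Radin and Sadun, and we evaluate it when $p$ is close to $0$ or to $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

The number of triangles $N_\triangle$ in a random graph is a standard test case for the study of tail probabilities. Deviations of the order of the mean are by now well understood in many settings. See~\cite{CV} for dense graphs, \cite{HMS,LZ} for the sparse upper tail, and~\cite{HL,KS,KP} for the sparse lower tail. This article concerns smaller deviations, in the lower tail of the dense random graph $G_{(m)}\sim G(n,m)$.

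Write $N=\binom n2$, $p=m/N$, $q=1-p$ and $\mu_{n,m}=\EE[N_\triangle(G_{(m)})]$, and set
\[
r(\delta):=-\log\PP\big(N_\triangle(G_{(m)})<(1-\delta)\mu_{n,m}\big).
\]
Suppose that $p$ is bounded away from $0$ and $1$. Goldschmidt, Griffiths and Scott~\cite{GGS} proved that
\begin{equation}\label{eq:GGS}
r(\delta)\sim\frac{p^3\delta^2n^3}{12q^2(1+2p)}\qquad\text{if }n^{-3/2}\ll\delta\ll n^{-1}.
\end{equation}
Neeman, Radin and Sadun~\cite{NRS} treated the range $n^{-3/4}\ll\delta\ll1$. Let
\[
g_0:=\frac1{2pq}\qquad\text{and}\qquad g_*:=\frac{\log(q/p)}{q-p},
\]
with $g_*=2$ if $p=1/2$. They showed that $r(\delta)\sim\frac12g_*p^2\delta^{2/3}n^2$ when $p\ge1/2$. For $p<1/2$ they proved this expression as a lower bound, and the same expression with $2g_0$ in place of $g_*$ as an upper bound.

Between these ranges, Alvarado, Dias do Couto and Griffiths~\cite{ADG} proved that $r(\delta)\le C\delta^2n^3$ for $n^{-1}\le\delta\le C^{-1}n^{-3/4}$. This matches the order of a lower bound from~\cite{NRS}, and they asked for the limit of $r(\delta)/(\delta^2n^3)$.

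We answer this question as part of one formula which covers every moderate deviation. For $x\in[-p,q]$ let
\[
h(x):=(p+x)\log\frac{p+x}p+(q-x)\log\frac{q-x}q .
\]
For a symmetric matrix $W$ with entries in $[-p,q]$ put $H(W):=\sum_{i,j}h(W_{ij})$ and $T(W):=-\tr W^3$. Define
\begin{equation}\label{eq:kappa}
\kappa_p:=\inf\big\{H(W)/T(W)^{2/3}\,:\,T(W)>0\big\},
\end{equation}
where matrices of all sizes are allowed. Finally, let $J(y):=\frac12(y-1-\log y)$ and
\begin{equation}\label{eq:R}
R(t):=\min\Big\{nJ(y)+\frac{3x^2}{(pqn)^3}+\frac{\kappa_p}2(6z)^{2/3}\ :\ \frac{p^2qn^2}2(1-y)+x+z\ge t\Big\},
\end{equation}
where the minimum is over $y\in(0,1]$ and $x,z\ge0$.

\begin{theorem}\label{thm:main}
Let $\lambda>0$, let $\lambda N\le m\le(1-\lambda)N$ and let $n^{-3/2}\ll\delta\ll1$. Then
\[
\PP\big(N_\triangle(G_{(m)})<(1-\delta)\mu_{n,m}\big)=\exp\big(-(1+o(1))R(\delta\mu_{n,m})\big).
\]
\end{theorem}

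For $\delta\ll n^{-1}$ this reduces to~\eqref{eq:GGS}. In the remaining regimes, discarding the variables which contribute $o(t)$ in~\eqref{eq:R} gives the following.

\begin{cor}\label{cor:regimes}
Let $c>0$ be fixed. In the setting of Theorem~\ref{thm:main},
\[
r(\delta)\sim\begin{cases}
\displaystyle n\min_{0<y\le1}\Big\{J(y)+\frac{(pc-3q(1-y))^2p}{12q^3}\Big\}&\text{if }\delta=cn^{-1},\\[3mm]
\displaystyle\frac{p^3\delta^2n^3}{12q^3}&\text{if }n^{-1}\ll\delta\ll n^{-3/4},\\[3mm]
\displaystyle n^{3/2}\min_{0\le s\le c}\Big\{\frac{p^3(c-s)^2}{12q^3}+\frac{\kappa_pp^2s^{2/3}}2\Big\}&\text{if }\delta=cn^{-3/4},\\[3mm]
\displaystyle\tfrac12\kappa_pp^2\delta^{2/3}n^2&\text{if }n^{-3/4}\ll\delta\ll1.
\end{cases}
\]
\end{cor}

It was conjectured in~\cite{NRS} that~\eqref{eq:GGS} remains sharp up to $n^{-3/4}$. We see that the constant in fact grows by the factor $(1+2p)/q$ as $\delta$ passes $n^{-1}$.

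In the third line the minimiser is $s=0$ for $c<c_*$, and is at least $c/2$ for $c>c_*$, where
\[
c_*=2\big(2\kappa_pq^3/p\big)^{3/4}.
\]
So the rate has a corner at $c_*$. A transition of this type is familiar for sums of independent variables with stretched exponential tails~\cite{Nag}.

Our second theorem concerns the constant $\kappa_p$.

\begin{theorem}\label{thm:kappa}
If $p\ge1/2$ then $\kappa_p=g_*$. If $p<1/2$ then
\begin{equation}\label{eq:bounds}
g_*^3<g_*^2g_0\le\kappa_p^3\le g_*^2(3g_0-2g_*)<g_0^3 .
\end{equation}
Furthermore, there exists $p_0>0$ such that $\kappa_p^3=g_*^2(3g_0-2g_*)$ for all $p\in(0,p_0)\cup(\frac12-p_0,\frac12)$.
\end{theorem}

We expect the last formula to hold for every $p<1/2$, but we have not proved this. For $p\in[p_0,\frac12-p_0]$ the constant is given by~\eqref{eq:kappa}, and~\eqref{eq:bounds} locates it within a factor $3^{1/3}$.

The upper bound in~\eqref{eq:bounds} also has a consequence for graphons. The \emph{symmetric bipodal} graphon equals $p-\rho$ inside two halves of $[0,1]$ and $p+\rho$ between them. It has edge density $p$ and triangle density $p^3-\rho^3$. In~\cite{NRS2} it is shown not to maximise entropy for small $\rho$ when $p<(3-\sqrt3)/6$, and the other $p<1/2$ are left as an open question. See~\cite{DS} for related numerical work.

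\begin{cor}\label{cor:graphon}
For every $p<1/2$ and all sufficiently small $\rho>0$, the symmetric bipodal graphon does not maximise entropy among graphons with edge density $p$ and triangle density $p^3-\rho^3$.
\end{cor}

\section{An overview of the proof}\label{sec:overview}

Given a density $p$ and a graph $G$ on $[n]$, let $X$ be the symmetric matrix with zero diagonal and entries $X_e=1_{e\in G}-p$. Define
\[
Y:=\tfrac16\tr X^3,\qquad Q:=\|X\one\|^2=\sum_u\big(d(u)-p(n-1)\big)^2,\qquad F:=Y+\tfrac p2(Q-pqn^2).
\]
If $G$ has exactly $pN$ edges then $\sum_eX_e=0$ and $\sum_eX_e^2=pqN$. Expanding the indicator of each triangle then gives
\begin{equation}\label{eq:identity}
N_\triangle(G)=p^3\tbinom n3+\tfrac p2(Q-2pqN)+Y=\mu_{n,pN}+F+O(n).
\end{equation}

The three terms of~\eqref{eq:R} are the prices of three ways to make $F$ negative.
\begin{itemize}
\item The degrees may be unusually even, so that $Q=ypqn^2$. As $Q\ge0$, this saves only $O(n^2)$ triangles, which explains the change at $\delta=n^{-1}$.
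\item Every pair may be slightly biased against its current codegree. This produces a Gaussian deviation $x$ of $Y$.
\item The edge probabilities may be changed to $p+W$, where $T(W)=6z$.
\end{itemize}
We must show that these prices add, and that nothing is cheaper. We do this in $G(n,p)$.

\begin{prop}\label{prop:main}
Let $G\sim G(n,p)$ with $p$ bounded away from $0$ and $1$, and let $t=\Omega(n^2)$ and $t=o(n^3)$. Then
\begin{enumerate}
\item[(i)] $\PP(F\le-t)\le\exp(-(1-o(1))R(t))$, and
\item[(ii)] $\PP(F\le-t,\ Q\le t+n^2)\ge\exp(-(1+o(1))R(t))$.
\end{enumerate}
\end{prop}

For such $t$ we write
\[
\ell:=\min\{t^2/n^3,\ t^{2/3}\},
\]
so that $\ell=\Omega(n)$ and $\ell=o(n^2)$. The constant $\kappa_p$ is positive and continuous in $p$ (Lemma~\ref{lem:basic}). Since one of the three contributions in~\eqref{eq:R} is at least $t/3$, we have $R(t)=\Theta(\ell)$. Adding $\eps t$ to $x$ or to $z$ shows that $R((1+\eps)t)\le(1+O(\eps^{2/3}))R(t)$. Likewise, changing $p$ by $o(1)$ changes $R(t)$ by a factor $1+o(1)$. We use these facts freely.

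All our statements may be proved along subsequences. We therefore assume that $p$ converges, and that $t/n^2$ and $t/n^{9/4}$ converge in $[0,\infty]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:main}]
Let $t=\delta\mu_{n,m}$. By~\eqref{eq:GGS} we may assume that $t=\Omega(n^2)$. The graph $G(n,p)$ has exactly $m$ edges with probability at least $1/(N+1)$, so the upper bound follows from~\eqref{eq:identity} and (i).

For the lower bound, fix $\eps>0$. Apply (ii) with density $p'=p+(t/n^3)^{1/4}$ and with $(1+2\eps)t$ in place of $t$. Let $G$ belong to the event in (ii), and let $p'+a$ be its density. By the Cauchy--Schwarz inequality $a^2n^3=O(Q)=O(t)$, so $a=o(p'-p)$ and $e(G)\ge m$.

Recentring at $p'+a$ replaces $X$ by $X-a(\one\one^{\mathsf T}-I)$. This does not increase $Q$, and it changes $Y$ by $O(|a|(Q+n^2)+|a|^3n^3)=o(t)$. Hence~\eqref{eq:identity} gives
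\[
N_\triangle(G)\le(1-(1+\eps)\delta)\mu_{n,e(G)}.
\]
Let $G'$ be a uniformly random $m$-edge subgraph of $G$. Then
\[
\EE[N_\triangle(G')\mid G]=N_\triangle(G)\frac{\mu_{n,m}}{\mu_{n,e(G)}}\le(1-(1+\eps)\delta)\mu_{n,m}.
\]
As in~\cite{ADG}, Markov's inequality shows that $N_\triangle(G')<(1-\delta)\mu_{n,m}$ with conditional probability at least $\eps\delta$. Given only that $e(G)\ge m$, the graph $G'$ has law $G(n,m)$. So the probability we seek is at least $\eps\delta\exp(-(1+o(1))R((1+2\eps)t))$. Now let $\eps\to0$.
\end{proof}

In Section~\ref{sec:codeg} we study the edge exposure martingale of $Y$. Edge exposure is also the basic tool of~\cite{GGS}. Sections~\ref{sec:upper} and~\ref{sec:lower} prove Proposition~\ref{prop:main} for $t\gg n^2$, and Section~\ref{sec:degrees} proves it for $t=\Theta(n^2)$. Section~\ref{sec:kappa}, which is independent of these, treats $\kappa_p$.

\subsection*{Notation and standard tools}
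We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and trace norms. We write $a=b\pm K$ for $|a-b|\le K$. The letter $c$ denotes positive constants. Set $L:=n^{3/5}$, and call an event \emph{negligible} if it has probability $e^{-\omega(\ell)}$.

Besides the Hoeffding--Azuma inequality we use the following facts, see~\cite{BLM,Ver}. Here $\mathbf z$ is a vector with independent centred coordinates in $[-1,1]$.
\begin{enumerate}
\item[(T1)] (Talagrand) If $\phi$ is convex and $K$-Lipschitz, then $\EE\exp\big(c(\phi(\mathbf z)-\EE\phi(\mathbf z))^2/K^2\big)\le2$.
\item[(T2)] (Hanson--Wright) The form $\mathbf z^{\mathsf T}A\mathbf z$ differs from its mean by at least $s$ with probability at most $2\exp(-c\min\{s^2/\|A\|_F^2,\,s/\|A\|\})$.
\item[(T3)] The symmetric $n\times n$ matrices of rank at most $k$ and Frobenius norm at most $n$ have a $(1/n)$-net in $\|\cdot\|_F$ of size $e^{O(kn\log n)}$.
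\item[(T4)] The strictly upper triangular part of an $n\times n$ matrix $A$ has norm at most $\lceil\log_2n\rceil\|A\|$. (Decompose the triangle dyadically into rectangles.)
\end{enumerate}

\section{Partial codegrees}\label{sec:codeg}

Order the pairs $ij$ with $i<j$ first by $j$ and then by $i$. For a symmetric matrix $Z$ with zero diagonal, define the \emph{partial codegrees}
\[
C_{ij}=C_{ij}(Z):=\sum_{k<i}Z_{ki}Z_{kj}\qquad(i<j).
\]
Each $C_e$ depends only on pairs which precede $e$, and
\[
\tfrac16\tr Z^3=\sum_eZ_eC_e .
\]
If $U$ is the strictly upper triangular part of $Z$ then $C_{ij}=(U^{\mathsf T}U)_{ij}$. So, by (T4), the symmetric matrix $C$ with these entries satisfies
\begin{equation}\label{eq:Cnorm}
\|C\|=O(\|Z\|^2\log^3n).
\end{equation}

Let $W$ be a symmetric $n\times n$ matrix with zero diagonal and entries in $[-p,q]$. We write $\PP_W$ for the law under which each pair $e$ is an edge with probability $p+W_e$, independently. In this section we assume that $\|W\|_F^2=O(\ell)$ and set $Z=X-W$. All estimates are uniform in $W$. The variances $v_e$ of the entries of $Z$ satisfy
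\begin{equation}\label{eq:var}
\sum_e|v_e-pq|=O(n\sqrt\ell)=o(n^2).
\end{equation}

\begin{lem}\label{lem:codeg}
Outside a $\PP_W$-negligible event, $\|Z\|\le2L$ implies that
\begin{equation}\label{eq:good}
\Big(\sum_eC_e^2\Big)^{1/2}=(1+o(1))pq\sqrt{n^3/6}\pm n^{0.61}\sqrt\ell
\qquad\text{and}\qquad\sum_e(|C_e|-L)_+^2\le n^{1.22}\ell .
\end{equation}
\end{lem}

\begin{proof}
Let $U_j$ be the restriction of $U$ to the first $j-1$ vertices, and let $\mathbf z_j=(Z_{kj})_{k<j}$. Then $(C_{ij})_{i<j}=U_j^{\mathsf T}\mathbf z_j$, and $\mathbf z_j$ is independent of the earlier columns. If $\|Z\|\le2L$ then, by (T4), $\|U_j\|\le L':=2L\lceil\log_2n\rceil$ for every $j$.

Condition on the earlier columns, and suppose that $\|U_j\|\le L'$. Both
\[
\phi_j:=\Big(\sum_{i<j}C_{ij}^2\Big)^{1/2}\qquad\text{and}\qquad\phi_j':=\Big(\sum_{i<j}(|C_{ij}|-L)_+^2\Big)^{1/2}
\]
are convex $L'$-Lipschitz functions of $\mathbf z_j$. The conditional mean of $\phi_j^2$ is $s_j^2:=\sum_{k<i<j}Z_{ki}^2v_{kj}$. By (T1) the conditional mean of $\phi_j$ is $s_j+O(L')$. By Hoeffding's inequality that of $\phi_j'$ is $O(1)$. So (T1) gives
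\[
\EE\Big[\exp\Big(\frac{c}{L'^2}\,1_{\|U_j\|\le L'}\big((\phi_j-s_j)^2+\phi_j'^2\big)\Big)\ \Big|\ \text{earlier columns}\Big]\le2 .
\]
Multiply over $j$ and apply Markov's inequality. The probability that $\|Z\|\le2L$ and $\sum_j\big((\phi_j-s_j)^2+\phi_j'^2\big)>n^{1.22}\ell$ is at most $2^n\exp(-cn^{1.22}\ell/L'^2)$, which is negligible.

Finally, $\sum_js_j^2=\sum_{k<i}Z_{ki}^2\sum_{j>i}v_{kj}$ is a sum of $N$ independent terms, each at most $n$. By~\eqref{eq:var} its mean is $(1+o(1))p^2q^2n^3/6$. By Hoeffding's inequality a deviation of $(\ell/n^2)^{1/4}n^3$ is negligible. The triangle inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:gauss}
For $0\le x\le t$ let $\pi(x):=\PP_W\big(\frac16\tr Z^3\le-x,\ \|Z\|\le2L\big)$.
\begin{enumerate}
\item[(a)] If $t=O(n^{9/4})$ then $\pi(x)\le\exp\big(-3x^2/(pqn)^3+o(\ell)\big)+e^{-\omega(\ell)}$.
\item[(b)] If $t\gg n^{9/4}$ then $\pi(\eps t)=e^{-\omega(\ell)}$ for every fixed $\eps>0$.
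\end{enumerate}
\end{lem}

\begin{proof}
We may restrict to the event~\eqref{eq:good}. Let $\Lambda_e(s):=\log\EE e^{sZ_e}$. For every $\theta$, the variable $\exp\sum_e\big(-\theta C_eZ_e-\Lambda_e(-\theta C_e)\big)$ has mean $1$. We always have $\Lambda_e(s)\le s^2/2$, and $\Lambda_e(s)=v_es^2/2+O(|s|^3)$.

For (a) take $\theta=6x/(pqn)^3$, so that $\theta L=o(1)$ and $\theta^2n^3=O(\ell)$. Here $\ell=O(n^{3/2})$. By~\eqref{eq:good} and~\eqref{eq:var},
\[
\sum_{|C_e|>2L}C_e^2=O(n^{2.72})\qquad\text{and}\qquad\sum_{|C_e|\le2L}|v_e-pq|\,C_e^2=O(n^{2.95}).
\]
Hence $\sum_e\Lambda_e(-\theta C_e)\le\theta^2(pqn)^3/12+o(\ell)$, and (a) follows from Markov's inequality.

For (b), we have $\sum_eC_e^2\le V$ for some $V=O(n^3+n^{1.22}\ell)$. Taking $\theta=\eps t/V$ gives the bound $\exp(-\eps^2t^2/2V)$, and $t^2/V\gg t^{2/3}=\ell$.
\end{proof}

\section{The upper bound when $t\gg n^2$}\label{sec:upper}

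We cover the likely values of $X$ by a small number of balls in the operator norm, and change measure on each ball. Coverings by convex sets are due to Cook and Dembo~\cite{CD}, and nets of low rank matrices were applied to this problem in~\cite{NRS}. We then use Lemma~\ref{lem:gauss} to recover the Gaussian cost which remains after the change of measure.

\begin{lem}\label{lem:cover}
There is a set $\mathcal N$ of $e^{o(\ell)}$ symmetric matrices such that, outside a negligible event, $\|X-M\|\le L$ for some $M\in\mathcal N$. If $\ell<n^{1.1}$ we may take $\mathcal N=\{0\}$.
\end{lem}

\begin{proof}
Let $k=\lfloor\ell/n^{1.1}\rfloor$, and let $\mathcal N$ be the net given by (T3). The conclusion holds unless $X$ has $k+1$ eigenvalues of modulus greater than $L/2$. In that case $\tr XM\ge\sqrt{k+1}\,L/2$ for some symmetric $M$ of rank $k+1$ with $\|M\|_F=1$. By (T3) and Hoeffding's inequality this has probability at most $\exp\big((k+1)(O(n\log n)-cL^2)\big)\le\exp(-cn^{0.1}\ell)$.
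\end{proof}

\begin{lem}\label{lem:tilt}
Let $\cA$ be a non-empty event and let $W=\EE[X\mid\cA]$. Then $\PP(\cA)\le e^{-H(W)/2}\,\PP_W(\cA)$.
\end{lem}

\begin{proof}
On $\cA$ the function $\log(d\PP_W/d\PP)$ is affine in $X$, and so its conditional mean is $\sum_eh(W_e)=H(W)/2$. Apply Jensen's inequality to $\PP_W(\cA)/\PP(\cA)=\EE[d\PP_W/d\PP\mid\cA]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(i) for $t\gg n^2$]
Fix $\eps>0$. As $Q\ge0$, the event $F\le-t$ implies that $Y\le-(1-\eps)t$. By Lemma~\ref{lem:cover} it suffices to bound, uniformly in $M\in\mathcal N$, the probability of
\[
\cA:=\{Y\le-(1-\eps)t,\ \|X-M\|\le L\}.
\]
Let $W=\EE[X\mid\cA]$ and $Z=X-W$. By convexity $\|W-M\|\le L$, so $\|Z\|\le2L$ on $\cA$. By Lemma~\ref{lem:tilt} we may assume that $H(W)\le2R(t)$. As $h(x)\ge2x^2$, this gives $\|W\|_F^2=O(\ell)$.

We claim that the two mixed terms in
\begin{equation}\label{eq:expand}
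\tr X^3=\tr W^3+3\tr W^2Z+3\tr WZ^2+\tr Z^3
\end{equation}
are each at most $\eps t/2$ in absolute value on $\cA$, outside a $\PP_W$-negligible event. Note that $L\ell=o(t)$, since $\ell\le t^{2/3}$ and $L=o(t^{1/3})$. So $|\tr W^2Z|\le2L\|W\|_F^2=o(t)$.

For the other term write $W=W_1+W_2$, where $W_1$ retains the eigenvalues of modulus greater than $L$. Then $\|W_1\|_*\le\|W\|_F^2/L$, and so $|\tr W_1Z^2|=O(L\ell)=o(t)$ on $\cA$. Under $\PP_W$ the mean of $Z^2$ is diagonal, while $W$ has zero diagonal. Therefore
\[
|\EE_W\tr W_2Z^2|=|\EE_W\tr W_1Z^2|\le n\|W_1\|_*=o(t).
\]
As a quadratic form in $(Z_e)$, the function $\tr W_2Z^2$ is a restriction of $W_2\otimes I$. It has operator norm $O(L)$ and squared Frobenius norm $O(n\ell)$. Both $t/L$ and $t^2/(n\ell)$ are $\omega(\ell)$, so the claim follows from (T2).

Put $z=T(W)_+/6$ and $x=((1-2\eps)t-z)_+$. By the definition of $\kappa_p$, Lemma~\ref{lem:tilt} and the claim,
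\[
\PP(\cA)\le\exp\big(-\tfrac{\kappa_p}2(6z)^{2/3}\big)\big(\pi(x)+e^{-\omega(\ell)}\big),
\]
where the factor $\pi(x)$ is replaced by $1$ if $x=0$. Apply Lemma~\ref{lem:gauss}. In case (b), either $x\ge\eps t$ or $z\ge(1-3\eps)t$. So in both cases $\PP(\cA)\le\exp(-R((1-3\eps)t)+o(\ell))$. Now let $\eps\to0$.
\end{proof}

\section{The lower bound when $t\gg n^2$}\label{sec:lower}

For any law $\QQ$ and event $\cA$ we have the standard inequality
\[
-\log\PP(\cA)\le\frac{\mathrm{KL}(\QQ\,\|\,\PP)+\log2}{\QQ(\cA)},
\]
where $\mathrm{KL}$ is relative entropy. Proposition~\ref{prop:main}(ii) therefore follows from the next result, applied with $(1+\eps)t$ in place of $t$.

\begin{prop}\label{prop:construct}
Let $t\gg n^2$ and $\eps>0$. There is a law $\QQ$ with $\mathrm{KL}(\QQ\,\|\,\PP)\le(1+\eps+o(1))R(t)$ under which $Y=-(1+o(1))t$ and $Q=o(t)$ with high probability.
\end{prop}

\begin{proof}
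Take a minimiser in~\eqref{eq:R}. Its first contribution is $o(t)$, and $x^2/n^3+z^{2/3}=O(\ell)$. If $t\gg n^{9/4}$ then $x=o(t)$, and we reset $x=0$. If $z<n$ we reset $z=0$. Now $x+z=(1+o(1))t$, and
\[
\theta:=6x/(pqn)^3=O(n^{-3/4}).
\]

\emph{The planted part.} If $z=0$ put $W=0$ and $S=\emptyset$. Otherwise fix a $k\times k$ matrix $W^0$, with entries in the interior of the limiting interval $[-p,q]$, such that $H(W^0)\le(1+\eps)\kappa_pT(W^0)^{2/3}$ for large $n$. Replace each index by $s$ vertices, where $s^3T(W^0)\sim6z$, and place the resulting matrix on the set $S$ of the last $ks=o(n)$ vertices.

If row $i\in S$ of this matrix has sum $d_i$, put $W_{ij}=W_{ji}=-d_i/(n-|S|)$ for all $j\notin S$. Set all remaining entries, and the diagonal, to zero. These changes have squared Frobenius norm $O(s+s^3/n)=o(s^2)$, and $W$ has bounded rank apart from $O(s)$ diagonal entries. Hence
\begin{gather*}
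T(W)\sim6z,\qquad H(W)\le(1+\eps+o(1))\kappa_p(6z)^{2/3},\\
\|W\|_*=O(t^{1/3}),\qquad\|W\one\|^2=O(s+s^4/n)=o(t).
\end{gather*}

\emph{The bias.} Let $(U_e)$ be independent and uniform on $[0,1]$, and let $X'_e=1_{U_e\le p}-p$. Put $\Gamma_e=-\theta pq\,C_e(X')$ if $e\cap S=\emptyset$, and $\Gamma_e=0$ otherwise. Define
\[
\Delta_e:=W_e+\Gamma_e1_{|C_e(X')|\le L}\qquad\text{and}\qquad X_e:=1_{U_e\le p+\Delta_e}-p,
\]
and let $\QQ$ be the law of $X$. Each $\Delta_e$ is determined by the earlier uniform variables. The supports of $W$ and $\Gamma$ are disjoint, and $\theta L=o(1)$. So the chain rule and the convexity of $h$ give
\[
\mathrm{KL}(\QQ\,\|\,\PP)\le\sum_e\EE h(\Delta_e)\le\frac{H(W)}2+(1+o(1))\frac{\theta^2pq}2\cdot p^2q^2\binom n3\le(1+\eps+o(1))R(t).
\]

\emph{The triangle count.} The entries of $\tilde X:=X-\Delta$ are bounded martingale differences. By Azuma's inequality and a net of the unit sphere, $\|\tilde X\|$ and $\|X'\|$ are $O(\sqrt n)$ with high probability. By Hoeffding's inequality, with high probability no $|C_e(X')|$ exceeds $L$. By~\eqref{eq:Cnorm} we then have $\|\Gamma\|=o(\sqrt n)$.

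Thus $X=W+Z$, where $Z=\tilde X+\Gamma$ has norm $O(\sqrt n)$. It follows that $Q\le2\|W\one\|^2+O(n^2)=o(t)$. The mixed terms of~\eqref{eq:expand} are $O(\sqrt n\,t^{2/3}+nt^{1/3})=o(t)$. It remains to show that $\tr Z^3=-6x+o(t)$.

We have the moment bounds
\[
\EE(\tr\tilde X^3)^2=O(n^3),\qquad\EE\|\Gamma\|_F^2=O(\theta^2n^3),\qquad\EE\|\tilde X-X'\|_F^2\le2\sum_e\EE|\Delta_e|=o(n^2).
\]
The first holds because $\sum_e\tilde X_eC_e(\tilde X)$ and each $C_e(\tilde X)$ are martingale sums. So, with high probability,
\[
\tr Z^3=\tr\tilde X^3+3\tr X'^2\Gamma+O\big(\sqrt n\,\|\Gamma\|_F(\|\Gamma\|_F+\|\tilde X-X'\|_F)\big)=3\tr X'^2\Gamma+o(t).
\]
Finally, $3\tr X'^2\Gamma=-6\theta pq\sum_{e\cap S=\emptyset}(X'^2)_eC_e(X')$. This sum consists of terms $X_{ki}'^2X_{kj}'^2$ and of products of $X'$ around $4$-cycles. It has mean $p^2q^2\binom{n-|S|}3$ and variance $O(n^4)$. Hence $3\tr X'^2\Gamma=-(1+o(1))6x$ with high probability.
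\end{proof}

\section{The degrees, and completing the proof of Theorem~\ref{thm:main}}\label{sec:degrees}

In this section $t=\Theta(n^2)$, so $\ell=\Theta(n)$. For fixed $y\in(0,\infty]$ let $\mathcal D_y$ be the event $Q\le ypqn^2$, and set $J(y)=0$ for $y\ge1$. We show that $Q$ and $Y$ behave independently on this scale.

\begin{lem}\label{lem:deg}
$\PP(\mathcal D_y)=\exp(-nJ(y)+o(n))$.
\end{lem}

\begin{proof}
For the upper bound we may assume that $y<1$. Let $a=1/y-1$, let $\varphi$ be the characteristic function of $X_e$, and let $(\gamma_u)$ be independent standard normal variables. Then
\[
\EE\exp\Big(-\frac{aQ}{2pqn}\Big)=\EE\prod_{u<v}\varphi\Big(\sqrt{\tfrac a{pqn}}\,(\gamma_u+\gamma_v)\Big).
\]
Fix $\eps>0$. Choose $c$ so that $|\varphi(s)|\le e^{-(1-\eps)pqs^2/2}$ for $|s|\le2c\sqrt{a/pq}$, and let $B=\{u:|\gamma_u|>c\sqrt n\}$. The event $|B|>\eps n$ is negligible. If $|B|\le\eps n$, we use
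\[
\sum_{u<v,\ u,v\notin B}(\gamma_u+\gamma_v)^2\ge(n-|B|-2)\sum_{u\notin B}\gamma_u^2 .
\]
It follows that a given set $B$ contributes at most $e^{-c^2n|B|/2}(1+(1-3\eps)a)^{-(1-\eps)n/2}$. Summing over $B$ and letting $\eps\to0$ bounds the expectation by $(1+a)^{-n/2}e^{o(n)}$. Markov's inequality now gives the upper bound.

For the lower bound we use the following case of a theorem of McKay and Wormald~\cite{MW}. Suppose that $d_1,\dots,d_n$ have even sum and mean $\rho(n-1)$, that $\rho$ is bounded away from $0$ and $1$, and that every $d_i$ is within $O(\sqrt n)$ of the mean. Then the number of graphs with these degrees is
\[
\Theta(1)\big(\rho^\rho(1-\rho)^{1-\rho}\big)^N\prod_i\binom{n-1}{d_i}.
\]
Now $\rho^\rho(1-\rho)^{1-\rho}\ge p^\rho q^{1-\rho}$. So, up to a constant factor, such a sequence is at least as likely in $G(n,p)$ as it is for independent $\mathrm{Bin}(n-1,p)$ variables.

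For these variables, $\chi_i=(d_i-p(n-1))/\sqrt{pqn}$ converges in law to $N(0,1)$. The relative entropy of $N(0,y)$ with respect to $N(0,1)$ is $J(y)$ for $y\le1$. Apply Sanov's theorem to a fine finite partition of a long interval $[-K,K]$. For any $\eps>0$ and a suitable $K$, with probability at least $e^{-n(J(y)+\eps)}$ all $|\chi_i|\le K$ and $\sum\chi_i^2\le yn-1$. Changing $d_1$ by one corrects the parity at the cost of a constant factor.
\end{proof}

Let $\cG$ be the event that $\|X\|\le2L$ and that~\eqref{eq:good} holds for $C_e=C_e(X)$. By Lemmas~\ref{lem:codeg} and~\ref{lem:cover} its complement is negligible.

\begin{lem}\label{lem:joint}
For fixed $s\in\mathbb R$ and $y\in(0,\infty]$,
\[
\EE\big[e^{sY/n}1_{\cG\cap\mathcal D_y}\big]=\exp\big(ns^2(pq)^3/12-nJ(y)+o(n)\big).
\]
\end{lem}

\begin{proof}
Put $\beta_e=sC_e/n$ if $|C_e|\le n^{0.9}$ and $\sum_{f\le e}C_f^2\le n^3$, and $\beta_e=0$ otherwise. Let $\Lambda(u)=\log\EE e^{uX_e}$, and define $\QQ$ by
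\[
\frac{d\QQ}{d\PP}=\exp\sum_e\big(\beta_eX_e-\Lambda(\beta_e)\big).
\]
On $\cG$ the second condition always holds, and $\sum_{|C_e|>n^{0.9}}C_e^2=O(n^{2.22})$. So on $\cG$ we have $\sum_e\beta_eX_e=sY/n+o(n)$ and $\sum_e\Lambda(\beta_e)=ns^2(pq)^3/12+o(n)$. It therefore suffices to prove that $\QQ(\cG\cap\mathcal D_y)=\exp(-nJ(y)+o(n))$.

Since $\sum_e\beta_e^2\le s^2n$, we have $\EE(d\QQ/d\PP)^2=e^{O(n)}$. By the Cauchy--Schwarz inequality, $\cG^c$ is also $\QQ$-negligible.

Realise $\QQ$ as $X_e=1_{U_e\le p+\Delta_e}-p$, with $(U_e)$ independent and uniform, and
\[
\Delta_e=\Lambda'(\beta_e)=pq\beta_e+O(\beta_e^2)=O(n^{-0.1}).
\]
Let $X'_e=1_{U_e\le p}-p$, and write $X=X'+\Delta+E$. On $\cG$ we have $\|\Delta-pqsC/n\|_F=O(n^{0.4})$. With~\eqref{eq:Cnorm} this gives $\|\Delta\|=o(\sqrt n)$, so that $\|\Delta\one\|=o(n)$.

Given the earlier uniform variables, $E_e$ is, up to sign, a centred Bernoulli variable with parameter $|\Delta_e|$. The Kearns--Saul inequality~\cite{KeS} bounds the log moment generating function at $u$ of a centred Bernoulli$(\rho)$ variable by $(1-2\rho)u^2/(4\log\frac{1-\rho}\rho)$. Here this is $O(u^2/\log n)$. For a unit vector $w$ we have $\langle w,E\one\rangle=\sum_{i<j}(w_i+w_j)E_{ij}$ and $\sum_{i<j}(w_i+w_j)^2\le2n$. Hence $\langle w,E\one\rangle\ge\eps n$ with probability at most $\exp(-c\eps^2n\log n)$. A net of the sphere shows that the event $\|E\one\|\ge2\eps n$ is negligible.

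Thus $\|X\one\|=\|X'\one\|\pm3\eps n$ outside a negligible event. As $X'$ comes from $G(n,p)$, the result follows from Lemma~\ref{lem:deg} and the continuity of $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $t=\Theta(n^2)$]
By Lemma~\ref{lem:joint}, the G\"artner--Ellis theorem~\cite[Theorem 2.3.6]{DZ} applies to $Y/n^2$ conditioned on $\cG\cap\mathcal D_y$. It gives, for fixed $u\ge0$,
\[
\PP(Y\le-un^2,\ \mathcal D_y)=\exp\big(-nJ(y)-3nu^2/(pq)^3+o(n)\big).
\]
In the present range a minimiser of~\eqref{eq:R} has $z=O(n^{3/2})=o(t)$, so $z$ may be discarded. Part (ii) follows by choosing $(y,un^2)$ near a minimiser. For (i), split the range of $Q/(pqn^2)$ into $(1,\infty)$ and finitely many intervals $[y-\eps,y]$ covering $[0,1]$. On the first, $F\le-t$ implies $Y\le-t$. On the others it implies $Y\le-t+\frac12p^2qn^2(1-y+\eps)$. Sum the resulting bounds and let $\eps\to0$.
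\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The constant $\kappa_p$}\label{sec:kappa}

We allow the indices of $W$ to carry weights $w_i\ge0$, and view $W$ as a kernel on the resulting measure space. Thus $H(W)=\iint h(W)$, while powers, traces and norms are those of the integral operator. The ratio in~\eqref{eq:kappa} is unchanged when all the weights are scaled. By repeating indices, we see that weights do not change the infimum.

Let $b=q-p$ and
\[
g(x):=\frac{h(x)}{x^2}=\int_0^1(1-s)h''(sx)\,ds .
\]
The function $g$ is strictly convex, because $h''$ is, and $g(0)=g_0$. A direct calculation shows that $h(x)-g_*x^2$ is invariant under $x\mapsto b-x$. It follows that $g$ attains its minimum $g_*$ at $b$. In particular, if $p<1/2$ then $g(x)\ge g_0>g_*$ for $x\le0$.

\subsection{General bounds}

\begin{lem}\label{lem:basic}
The function $p\mapsto\kappa_p$ is positive and continuous. It equals $g_*$ for $p\ge1/2$, and satisfies~\eqref{eq:bounds} for $p<1/2$.
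\end{lem}

\begin{proof}
We always have $H(W)\ge g_*\|W\|_F^2\ge g_*T(W)^{2/3}$. For $p>1/2$ equality holds for the $1\times1$ matrix $(b)$. For $p=1/2$ take $(x)$ with $x\uparrow0$.

Now let $p<1/2$. Each positive term $-W_{ij}W_{jk}W_{ki}$ of $T(W)$ contains a negative entry. So, if $A$ has entries $h(W_{ij})^{1/2}$, then
\[
g_*\sqrt{g_0}\,T(W)\le\tr A^3\le\|A\|_F^3=H(W)^{3/2}.
\]
For the upper bound let $a:=g_0/g_*-1$. Take two indices, with weights $s$ and $a/(b^2s)$, and
\[
W=\begin{pmatrix}-1/s&b\\ b&0\end{pmatrix}.
\]
Then $T(W)=1+3a$, and $H(W)\to g_0+2ag_*=g_*(1+3a)$ as $s\to\infty$. Hence $\kappa_p^3\le g_*^3(1+3a)$, which equals $g_*^2(3g_0-2g_*)$ and is less than $g_*^3(1+a)^3=g_0^3$.

For continuity let $\theta=\min\{p'/p,(1-p')/q\}$. Keeping a bit with probability $\theta$, and otherwise resampling it suitably, maps Bernoulli$(p+x)$ to Bernoulli$(p'+\theta x)$ for every $x$. Relative entropy cannot increase under this map. Replacing $W$ by $\theta W$ therefore shows that $\kappa_{p'}\le\theta^{-2}\kappa_p$.
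\end{proof}

The construction above joins a small hub to a much larger set, inside which the density is slightly reduced. Hubs are familiar from the upper tail~\cite{LZ}. A similar mixture of localised and delocalised effects governs the largest eigenvalue of sub-Gaussian Wigner matrices~\cite{CDG}.

\begin{proof}[Proof of Corollary~\ref{cor:graphon}]
By~\eqref{eq:bounds} there is a matrix $W^0$ with $H(W^0)<g_0T(W^0)^{2/3}$. Place it on a set $S\subset[0,1]$, giving each index measure $s$. As in~\cite{NRS2}, we correct the degrees using the rest of the interval. If $d(x)$ is the integral of row $x\in S$, put $W=-d(x)/(1-|S|)$ on $S\times S^c$, symmetrically, and $W=\int_Sd/(1-|S|)^2$ on $S^c\times S^c$.

Every row of $W$ now integrates to zero. So $p+W$ has edge density $p$ and triangle density $p^3-T(W)$. As $s\to0$ we have $T(W)\sim s^3T(W^0)$ and $H(W)\sim s^2H(W^0)$. For small $\rho$ we may thus arrange that $T(W)=\rho^3$ and $H(W)<g_0\rho^2$. The symmetric bipodal graphon has $H=\frac12(h(\rho)+h(-\rho))\ge g_0\rho^2$. At fixed edge density, maximising entropy is the same as minimising $H$.
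\end{proof}

\subsection{A vertex of maximum degree}
It remains to prove the last assertion of Theorem~\ref{thm:kappa}. We take an extremal counterexample and examine its largest row.

Let $p<1/2$, $P:=p/b$ and $I:=[-P,1+P]$. Define $\sigma$ on $I$ by
\[
g(bx)=g_*(1+a\sigma(x)).
\]
Then $\sigma$ is convex and non-negative, with $\sigma(0)=1$ and $\sigma(1)=0$. Put $\sigma_1:=-\sigma'(0)>0$.

We use an auxiliary function $\sigma^\sharp$. When $p$ is close to $1/2$ we take $\sigma^\sharp=\sigma$. When $p$ is close to $0$ we take $\sigma^\sharp=\sigma$ on $x\ge0$ and $\sigma^\sharp=(1+\sigma)/2$ on $x<0$. In both cases $\omega:=a(\sigma-\sigma^\sharp)\ge0$. For $0<\eps<1$ and $s\ne0$ define
\begin{equation}\label{eq:psi}
\psi_\eps(s):=\frac1{s^2}\max_{x\in I}\Big\{-2sx-x^2\big(\eps+(1-\eps)\sigma^\sharp(x)\big)\Big\}.
\end{equation}
The maximum is positive. So a maximiser $x$ has the opposite sign to $s$, and satisfies
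\begin{equation}\label{eq:maximiser}
|x|\big(\eps+(1-\eps)\sigma^\sharp(x)\big)<2|s|.
\end{equation}

\begin{lem}\label{lem:row}
Suppose that $\kappa_p^3<g_*^3(1+3a)$. Then there exist $\tau\in(0,a]$, $D>0$ and a random variable $\xi\in I\setminus\{0\}$ with $|\xi|\le2D$, such that the following holds. If $\zeta$ is an independent copy of $\xi$ and $0<\eps\le1/(1+\tau)$, then
\begin{equation}\label{eq:star}
\EE\big[1-\psi_\eps(\xi\zeta/D)\big]+2\,\EE\,\omega(\xi)<2\tau\big(\eps-\EE\,\sigma^\sharp(\xi)\big).
\end{equation}
\end{lem}

\begin{proof}
For $\tau\in[0,a]$ let $h_\tau(x)=x^2(1+\omega(x)+\tau\sigma^\sharp(x))$ and $H_\tau(W)=\iint h_\tau(W)$. Note that $h_a(x)=h(bx)/(g_*b^2)$. By hypothesis there are $k$ and $\eta>0$ such that
\[
\Phi:=\frac{(H_\tau(W)+\eta)^3}{(1+3\tau)T(W)^2}
\]
takes a value less than $1$. Here the variables are $\tau\in[0,a]$, a symmetric $W\in I^{k\times k}$ with $T(W)>0$, and weights with $\sum w_i\le1$.

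Since $\eta>0$, the minimum of $\Phi$ is attained. Fix a minimiser and delete the indices of weight zero. We have $\tau>0$, because $H_0(W)\ge\|W\|_F^2\ge T(W)^{2/3}$. Multiplying the weights by $s$ and $\eta$ by $s^2$ preserves $\Phi$, so we may assume that $T(W)=H_\tau(W)+\eta$. Then $T(W)<1+3\tau$.

The derivative of $h_\tau$ is infinite at both ends of $I$, so all entries of $W$ are interior. We are free to vary an entry, to decrease a weight, or to decrease $\tau$. These three variations give
\[
h_\tau'(W_{ij})=-2(W^2)_{ij},\qquad-\langle f,Wf\rangle\ge\int h_\tau(f)\ \text{ for each row }f,
\]
and
\[
K:=\iint W_{ij}^2\,\sigma^\sharp(W_{ij})\le\frac{T(W)}{1+3\tau}<1 .
\]
As $\|W\|_F^2+\tau K<1+3\tau$, for $\eps\le1/(1+\tau)$ we obtain
\begin{equation}\label{eq:budget}
\eps\|W\|_F^2+(1-\eps)K=\eps\big(\|W\|_F^2+\tau K\big)+\big(1-\eps(1+\tau)\big)K<1+2\tau\eps .
\end{equation}

Let $f$ be a row for which $D:=\int f^2$ is largest. Then $|(W^2)_{ij}|\le D$ for all $i,j$. We also have $|h_\tau'(x)|\ge|x|$. For $x<0$ this holds because $h_\tau(x)/x^2$ is decreasing and at least $1$. For $x>0$ it holds because $h_\tau$ is convex there and at least $x^2$. So every entry of $W$ has modulus at most $2D$.

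Let $\xi$ take the value $f_i$ with probability $w_if_i^2/D$. Apply~\eqref{eq:psi} with $x=W_{ij}$ and $s=f_if_j/D$, integrate, and use~\eqref{eq:budget}. This gives
\[
2\big(1+\EE\,\omega(\xi)+\tau\,\EE\,\sigma^\sharp(\xi)\big)\le-\frac2D\langle f,Wf\rangle<1+2\tau\eps+\EE\,\psi_\eps(\xi\zeta/D),
\]
which is~\eqref{eq:star}.
\end{proof}

We now show that~\eqref{eq:star} is impossible at both ends of $(0,1/2)$.

\subsection{Densities close to $0$}
As $p\to0$ we have $P\sim p$, $a\sim1/(2p\log(1/p))$, $\sigma_1\sim1/(3p)$ and $g(b/4)/g_*\to4$. In particular $aP\to0$, $\sigma(1/4)\ge1/a$, and $g(bx)\ge2g_*$ for $x\le1/4$. Let $\phi(z)=(1+z)\log(1+z)-z$. Since $h(pz)\ge p\phi(z)$, we obtain
\begin{equation}\label{eq:poisson}
\sigma(Pz)\ge\frac{g(pz)}{2g_0}\ge\frac{\phi(z)}{2z^2}\qquad\text{for }0<Pz\le\tfrac14 .
\end{equation}
Take $\eps=16P\min\{1,1/D\}$, which is at most $1/(1+a)$. Write $s=\xi\zeta/D$, and let $x$ be a maximiser in~\eqref{eq:psi}.

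Suppose that $s>0$. Then $x<0$, and $\eps+(1-\eps)\sigma^\sharp(x)\ge1+\sigma_1|x|/4$. Considering the cases $|x|\le s/2$ and $|x|>s/2$ gives
\begin{equation}\label{eq:gain}
1-\psi_\eps(s)\ge\min\{1/4,\ \sigma_1s/32\}.
\end{equation}

Suppose that $s<0$, say with $\zeta<0<\xi$. Then $|s|\le\eps/8\le2P$ and $|s|\le2|\zeta|$. By~\eqref{eq:maximiser} we have $x<1/4$ and $x\sigma(x)<2|s|\le4P$. By~\eqref{eq:poisson} this forces $x=O(P)$ and $\sigma(x)\ge c$, whence $x=O(|s|)$. Using $\sigma(x)\ge1-\sigma_1x$, we find that
\[
\psi_\eps(s)\le1/\sigma(x)\le1+O(\sigma_1|\zeta|).
\]
But $\omega(\zeta)\ge a\sigma_1|\zeta|/2$ and $a\to\infty$. So $1-\psi_\eps(s)+\omega(\zeta)\ge0$.

We conclude that, for all values of $\xi$ and $\zeta$,
\[
1-\psi_\eps(s)+\omega(\xi)+\omega(\zeta)+\tau\big(\sigma^\sharp(\xi)+\sigma^\sharp(\zeta)\big)\ge2\tau\eps .
\]
Indeed, the first three terms have non-negative sum. If $\min\{\xi,\zeta\}\le1/4$ then the last term is at least $\tau/a\ge2\tau\eps$. Otherwise $s\ge1/(16D)$, and the right-hand side of~\eqref{eq:gain} exceeds $2a\eps=32aP\min\{1,1/D\}$. Taking expectations contradicts~\eqref{eq:star}.

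\subsection{Densities close to $1/2$}
Here $\sigma^\sharp=\sigma$ and $\omega=0$. As $p\uparrow1/2$ we have $g_0-g_*\sim4b^2/3$, so that $a\to0$, $aP^2\to1/6$ and $\sigma_1\to2$. As $h''''\ge32$ we have $g''\ge8/3$, and hence $\sigma''\ge2-o(1)$ on all of $I$. We may therefore assume that $|\sigma_1-2|\le0.05$ and
\begin{equation}\label{eq:quartic}
\sigma(x)\ge1-\sigma_1x+0.9x^2\qquad\text{and}\qquad\sigma(x)\ge0.9(1-x)^2 .
\end{equation}
Put $\theta=1-\eps$, and write a maximiser in~\eqref{eq:psi} as $x=-sz$, with $z>0$. By~\eqref{eq:quartic},
\begin{align}
1-\psi_\eps(s)-\theta\sigma_1s&\ge(z-1)^2+\theta\sigma_1s(z^3-1)+0.9\,\theta s^2z^4\label{eq:z1}\\
&\ge s^2\big(0.9\,\theta z^4-\tfrac14\theta^2\sigma_1^2(1+z+z^2)^2\big).\label{eq:z2}
\end{align}
It follows that $1-\psi_\eps(s)\ge\theta\sigma_1s-\beta s^2$, where we may take
\begin{enumerate}
\item[(a)] $\beta=0$, if $\theta\le1/60$ and $\theta|s|\le1/10$;
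\item[(b)] $\beta=4\theta^2$, if $\theta\le1/60$;
\item[(c)] $\beta=O(\eps^{-4})$, always;
\item[(d)] $\beta=O(1)$, if $|s|\le\eps/3$.
\end{enumerate}
Indeed, if $\theta\le1/60$ and $z\ge1/2$ then~\eqref{eq:z2} is non-negative, as $1+z+z^2\le7z^2$. For $z<1/2$ use~\eqref{eq:z1} in (a) and~\eqref{eq:z2} in (b). For (c), we have $z<2/\eps$ by~\eqref{eq:maximiser}. In (d) we have $|x|\le2/3$, so $\sigma(x)\ge1/10$ and $z\le20$.

Let $A=\EE\xi$, $B=\EE\xi^2$ and $\bar\sigma=\EE\sigma(\xi)$. Whenever $\beta$ is valid for all values of $s=\xi\zeta/D$, the inequality~\eqref{eq:star} gives
\begin{equation}\label{eq:boot}
\frac{\theta\sigma_1A^2}D-\frac{\beta B^2}{D^2}<2\tau(\eps-\bar\sigma).
\end{equation}
Note that $|s|\le\min\{4D,\ 2(1+P),\ (1+P)^2/D\}$. We apply~\eqref{eq:boot} four times.

\emph{First,} take $\theta=\tau$. Since $aP\to0$, case (a) applies, and so $\bar\sigma<1$. By~\eqref{eq:quartic} we have $A^2\le B\le2.3A$. In particular $A$ and $B$ are bounded.

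\emph{Second,} take $\theta=1/60$. If $D\le3/2$ then (a) applies. If $D>3/2$ then (b) gives $\beta B^2/D^2\le\theta A^2/(4D)$. In either case $\theta A^2/D<2\tau(1-\theta-\bar\sigma)$. This implies that $\sigma_1A\ge1-\bar\sigma>\theta$. So $A\ge c$, and $D\ge c/a$.

\emph{Third,} take $\eps=D^{-1/5}$. By (c) we have $c/D-O(D^{-6/5})<2aD^{-1/5}$, and so $D\ge ca^{-5/4}$.

\emph{Finally,} take $\eps=3(1+P)^2/D$, which is now $o(1)$. By (d) the left-hand side of~\eqref{eq:boot} is $(2-o(1))A^2/D$. Hence $\bar\sigma<\eps$, and~\eqref{eq:quartic} shows that $A\to1$. We arrive at
\[
2-o(1)<2a\eps D=6a(1+P)^2=1+o(1),
\]
a contradiction. This completes the proof of Theorem~\ref{thm:kappa}.\qed

\section{Concluding Remarks}

The one ingredient of Theorem~\ref{thm:main} that we have not made explicit is $\kappa_p$ for $p$ in a compact subinterval of $(0,1/2)$. It affects the rate only when $\delta=\Omega(n^{-3/4})$.

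\begin{conjecture}
For every $p<1/2$ we have $\kappa_p^3=g_*^2(3g_0-2g_*)$.
\end{conjecture}

Lemma~\ref{lem:row} holds for all $p<1/2$. So it would be enough to rule out~\eqref{eq:star}, which concerns a single real random variable. The estimates we used for this are too wasteful in the middle of the interval.

It would also be interesting to describe $G_{(m)}$ conditioned on the lower tail event when $\delta=cn^{-3/4}$. Corollary~\ref{cor:regimes} suggests that a negative eigenvalue of order $n^{3/4}$ appears abruptly as $c$ passes $c_*$, and that the planted structure then accounts for half of the missing triangles.

\end{document}
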